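# Gradient comparison under a Ricci lower bound: a short proof and a necessary correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Espinar, González-Ibáñez and Marín [EGM, Theorem A] bounds the gradient of a solution of $\Delta u+f(u)=0$ by that of a radial model. **As printed, it is false**, and we give a counterexample in $\mathbb R^3$. We prove its full conclusion, including rigidity, for exactly those models for which it is true. The proof is a short sliding argument and does not need the hypothesis $f'\ge nk$.

## 1. Introduction

### The setting

Let $(\mathcal M^n,g)$, $n\ge2$, be complete with $\operatorname{Ric}\ge(n-1)kg$. Let $\Omega$ be a bounded $C^2$ domain, and let $u\in C^2(\Omega)\cap C^1(\overline\Omega)$ solve
$$\Delta u+f(u)=0,\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .$$
Put $M=\max u$, let $\mathcal U$ be a component of $\{0<u<M\}$, and set $\Gamma=\partial\mathcal U\cap\partial\Omega$. We assume only that $f\in C^1(\mathbb R)$ and $f>0$ on $(0,M]$. This positivity follows from the $k$-admissibility assumed in [EGM].

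Let $s_k''+ks_k=0$, $s_k(0)=0$, $s_k'(0)=1$, and put $\cot_k=s_k'/s_k$. A *model* is a monotone branch, descending from $M$ to $0$, of the solution of
$$U''+(n-1)\cot_k(r)\,U'+f(U)=0,\qquad U(R)=M,\quad U'(R)=0. \tag{1}$$
It is *outer* if $r\ge R$ and *inner* if $r\le R$. Write $p(y)$ for $|U'|$ at the level $U=y$. The model is a *comparison pair* if $|\nabla u|\le p(0)$ on $\Gamma$.

Theorem A of [EGM] asserts the following. If $f$ is $k$-admissible and $f'\ge nk$, then every comparison pair satisfies $|\nabla u|\le p(u)$ in $\mathcal U$ (written $W\le\bar W$ there). Moreover, equality at one point forces $(\mathcal U,u)$ to be the model.

### Results

We place all models in one family. For $\theta\in[0,\pi)$ let
$$\phi=\phi_\theta=\sin\theta\,s_k'+\cos\theta\,s_k,\qquad c=c_\theta=\phi'/\phi,\qquad\text{so that}\quad c'=-c^2-k .$$
Let $T_\theta\le\infty$ be the first positive zero of $\phi$. The *profile* $v=v_\theta$ is the solution on $[0,T_\theta)$ of
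$$v''+(n-1)c\,v'+f(v)=0,\qquad v(0)=M,\quad v'(0)=0. \tag{2}$$
With $t=|r-R|$, outer models are profiles with $\cot\theta=\cot_kR$, and inner models are profiles with $\cot\theta=-\cot_kR$. The case $R=0$ is $\theta=0$.

If $v$ reaches $0$, we stop it at its first zero $\ell$. We then write $p_\theta(y)$ for $|v'|$ at level $y$, and $\sigma(\theta)=p_\theta(0)$ for the *boundary slope*. Otherwise we set $\sigma(\theta)=0$.

**Theorem 1.** *Suppose the profile $\bar\theta$ reaches $0$ and*
$$\sigma(\theta)>\sigma(\bar\theta)\quad\text{for all }\theta\in(\bar\theta,\pi). \tag{S}$$
*If $|\nabla u|\le\sigma(\bar\theta)$ on $\Gamma$, then $|\nabla u|\le p_{\bar\theta}(u)$ in $\mathcal U$.*

*If equality holds at one point of $\mathcal U$, then $\operatorname{Ric}(\nabla u,\nabla u)=(n-1)k|\nabla u|^2$ in $\mathcal U$, the set $\Gamma$ is connected, and*
$$(\mathcal U,g,u)\cong\Big((0,\ell)\times\Gamma,\ \ dt^2+\frac{\phi_{\bar\theta}(t)^2}{\phi_{\bar\theta}(\ell)^2}\,g|_\Gamma,\ \ v_{\bar\theta}(t)\Big).$$

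This is the conclusion of Theorem A, with the scaling of the fibre metric made explicit. The next result shows that assuming (S) loses nothing.

**Theorem 2.** *Suppose the profile $\bar\theta$ reaches $0$.*

**(i)** *Condition (S) holds in each of the following cases.*

- *(a) $\bar\theta\ge\pi/2$. This includes all inner models when $k\le0$.*
- *(b) $f(y)/y$ is nonincreasing on $(0,M]$. This includes all concave $f$.*
- *(c) Along the profile, $\mu:=f'-nk+\frac{n+2}{n}\lambda f\ge0$, where $\lambda:=(f-ncp)/p^2$.*

**(ii)** *If (S) fails, then the estimate with this model fails for a radial solution on an annulus in the space form of curvature $k$, although $|\nabla u|=\sigma(\bar\theta)$ on $\Gamma$. In that case another model with the same boundary slope satisfies (S).*

So Theorem A needs only a tie-breaking rule: **among the models with a given boundary slope, use the one with the largest $\theta$.** The theorem holds for that model and fails for the others.

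Case (c) is the inequality on which the proof in [EGM] rests, so we recover everything that argument gives. Case (b) includes the torsion problem on spheres and Allen–Cahn nonlinearities, which [EGM] lists as outside its theorem.

### Previous work and what is new

Agostiniani, Borghini and Mazzieri [ABM] proved the comparison for the planar torsion problem. It was extended to higher dimensions, and by Espinar and Marín to $\mathbb S^2$; see the references in [EGM]. The proof in [EGM] follows [ABM] and is the only one I know in this generality. I could not search the later literature.

That proof uses a specially chosen singular weight, an exact elliptic inequality for the weighted difference of squared gradients, and a sign analysis of its coefficient $\mu$. It also needs a limit at the maximum set and Brinkmann's theorem.

The proof of Theorem 1, contained entirely in Section 2, uses none of these. Sliding the model reduces the estimate to a touching principle, in which lower-order coefficients need not be computed. Starting the model slightly above $M$ removes the singularity at the maximum set.

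The ingredients have well-known sources. Gradient comparison with one-dimensional models appears in Kröger [K], Bakry–Qian [BQ] and Andrews–Xiong [AX]. Moving a family of barriers until first contact is the classical sweeping or sliding method; see [BN].

Besides Bochner's formula and elementary ODE theory, we use two standard facts.

- **Regularity** [GT, Theorem 9.19]. If $u\in C^2$ and $\Delta u\in C^1$, then $u\in W^{3,q}_{\rm loc}$ for all $q<\infty$.
- **Strong maximum principle** [GT, Theorem 9.6]. Let $e\in C^1\cap W^{2,n}_{\rm loc}$ be nonpositive on a connected open set. If locally $\Delta e\ge-C(|e|+|\nabla e|)$ a.e., then $e<0$ everywhere or $e\equiv0$.

## 2. Proof of Theorem 1

### Step 1. The profiles

Fix $M_1>M$ with $f>0$ on $(0,M_1]$. Only the values of $f$ on $[0,M_1]$ matter, so we may take $f$ globally Lipschitz. Allow any starting height $v(0)=m\in[M,M_1]$ in (2), and write $p_{\theta,m}$ for the resulting slope function. The equation becomes
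$$-v'(t)=\int_0^t\Big(\frac{\phi(s)}{\phi(t)}\Big)^{n-1}f(v(s))\,ds. \tag{3}$$
The kernel is continuous for $t>0$. It is bounded even near $\theta=t=0$, where $\phi$ is increasing. By Picard iteration and Gronwall's inequality, $v$ exists, is unique, and depends continuously on $(\theta,m)$ in $C^1_{\rm loc}$.

**(P1)** By (3), $v'<0$ for $t>0$, up to and including the first zero of $v$. Hence reaching $0$ is an open condition on $(\theta,m)$. Where it holds, $p_{\theta,m}(y)$ is positive and jointly continuous for $0\le y<m$.

**(P2)** If $T_\theta<\infty$, then $v$ reaches $0$. Indeed, $\phi^{n-1}|v'|$ increases while $v>0$, and $\int^{T_\theta}\phi^{1-n}=\infty$.

**(P3)** As $\theta\to\pi$ we have $T_\theta\to0$, and eventually $c<0$ on $[0,T_\theta)$. Then $v$ is concave by (2), so
$$p_{\theta,m}(y)\ge (m-y)/T_\theta .$$

### Step 2. Touching

**Lemma 3.** *Let $v$ be a profile that starts at $m\in[M,M_1]$ and reaches $0$, with slope function $p$. Suppose $|\nabla u|\le p(u)$ in $\mathcal U$, with equality at some point. Then $\psi=v^{-1}\circ u$ satisfies, throughout $\mathcal U$,*
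$$|\nabla\psi|=1,\qquad \nabla^2\psi=c(\psi)(g-d\psi^2),\qquad \operatorname{Ric}(\nabla\psi,\nabla\psi)=(n-1)k .$$

*Proof.* Put $e=|\nabla\psi|^2-1=|\nabla u|^2/p(u)^2-1\le0$. By regularity, $e\in C^1\cap W^{2,n}_{\rm loc}$. Evaluate $c,v',v''$ at $\psi$, and write $O$ for any term locally bounded by $C(|e|+|\nabla e|)$.

Since $\Delta u=v'\Delta\psi+v''(1+e)$, the equations for $u$ and $v$ give
$$\Delta\psi=(n-1)c-\frac{v''}{v'}\,e,\qquad\text{hence}\qquad \langle\nabla\Delta\psi,\nabla\psi\rangle=-(n-1)(c^2+k)+O .$$
Let $B=\nabla^2\psi-c\,(g-d\psi^2)$. Since $2\nabla^2\psi(\nabla\psi,\nabla\psi)=\langle\nabla e,\nabla\psi\rangle$,
$$\begin{aligned}|B|^2&=|\nabla^2\psi|^2-2c\,\Delta\psi+c\langle\nabla e,\nabla\psi\rangle+c^2(n-1+e^2)\\&=|\nabla^2\psi|^2-(n-1)c^2+O .\end{aligned}$$
Bochner's formula therefore reads, almost everywhere,
$$\tfrac12\Delta e=|B|^2+\big(\operatorname{Ric}-(n-1)kg\big)(\nabla\psi,\nabla\psi)+O .$$
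The first two terms on the right are nonnegative, so the strong maximum principle gives $e\equiv0$. Then $O=0$, and both terms vanish. ∎

### Step 3. Sliding

Fix $\theta_0\in(\bar\theta,\pi)$. For every $m>M$ close enough to $M$, all profiles with $\theta\ge\theta_0$ reach $0$ and satisfy
$$p_{\theta,m}(0)>\sigma(\bar\theta).$$
For $\theta$ near $\pi$ this follows from (P2) and (P3), uniformly in $m$. On the remaining compact interval it follows from (S) and (P1).

Fix such an $m$ and define
$$N(\theta)=\max_{\overline{\mathcal U}}\frac{|\nabla u|}{p_{\theta,m}(u)},\qquad\theta\in[\theta_0,\pi).$$
Because $u\le M<m$, the function $N$ is continuous by (P1), and it tends to $0$ as $\theta\to\pi$ by (P3).

The quotient is less than $1$ on $\Gamma$. It vanishes on the rest of $\partial\mathcal U$, which consists of maximum points of $u$. If $N(\theta)=1$, the maximum would thus be attained in $\mathcal U$. Lemma 3 would make the quotient identically $1$, contradicting its boundary values.

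So $N$ never equals $1$, and therefore $N(\theta_0)<1$. Letting $m\downarrow M$ and then $\theta_0\downarrow\bar\theta$ gives $|\nabla u|\le p_{\bar\theta}(u)$ in $\mathcal U$.

### Step 4. Equality

If equality holds at a point, Lemma 3 applies to $v_{\bar\theta}$ and gives the Ricci identity. The map $\psi:\mathcal U\to(0,\ell)$ is proper, since $u\in\{0,M\}$ on $\partial\mathcal U$. It is smooth, since $\Delta\psi=(n-1)c(\psi)$, and it has unit gradient.

Its gradient flow therefore identifies $\mathcal U$ with $(0,\ell)\times\Sigma$, where $\Sigma$ is a compact connected level set, $\psi=t$ and $g=dt^2+g_t$. The Hessian identity says $\partial_tg_t=2c\,g_t$, so $g_t/\phi(t)^2$ is independent of $t$.

The flow lines are geodesics, so they extend smoothly to $t=\ell$. The endpoint map sends $\Sigma$ onto $\Gamma$, by compactness. It is injective, because a geodesic's final velocity $-\nabla u/|\nabla u|$ is determined by its endpoint. By continuity it pulls $g$ back to $\lim_{t\to\ell}g_t$. This gives the stated isometry and proves Theorem 1. ∎

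## 3. A counterexample to Theorem A as printed

Take $n=3$, $k=0$ and $M=10$. For small $\varepsilon>0$, choose a smooth nondecreasing $f$ with
$$f=6\varepsilon\ \text{ on }(-\infty,8-\varepsilon],\qquad f=6\ \text{ on }[8,\infty).$$
Then $f'\ge0=nk$. Also $f$ is $0$-admissible, that is, all branches of (1) descend strictly to $0$, from any starting height. For inner branches this is (P2). For outer ones, (3) gives $-U'\ge2\varepsilon(r-R^3/r^2)$.

Let $U_0$ and $U_1$ be the solutions of (1) with $R=0$ and $R=1$. Their outer branches are explicit down to level $8$:

| | formula while $U\ge8$ | $r$ at level $8$ | $-U'$ at level $8$ |
|---|---|---|---|
| $U_0$ | $10-r^2$ | $\sqrt2$ | $2\sqrt2$ |
| $U_1$ | $13-r^2-2/r$ | $2$ | $7/2$ |

Since $0<f\le6$, both cross the strip $8-\varepsilon\le U\le8$ with changes of size $O(\varepsilon)$ in $r$ and $U'$. Below the strip,
$$U=b+\frac qr-\varepsilon r^2,\qquad\text{where}\quad b=U+rU'+3\varepsilon r^2,\quad q=-r^2U'-2\varepsilon r^3$$
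are constants. From the table,
$$(b_0,q_0)=(4,\,4\sqrt2)+O(\varepsilon),\qquad (b_1,q_1)=(1,\,14)+O(\varepsilon).$$
At the zero of $U$ we have $\varepsilon r^2=b+q/r$, so $r=\sqrt{b/\varepsilon}+O(1)$ and
$$|U'|=2\varepsilon r+q/r^2=2\sqrt{b\varepsilon}+O(\varepsilon).$$
The boundary slope is thus $4\sqrt\varepsilon+O(\varepsilon)$ for $U_0$, and $2\sqrt\varepsilon+O(\varepsilon)$ for $U_1$.

Let $u(x)=U_1(|x|)$ on the annulus in $\mathbb R^3$ between the two zeros of $U_1$, and let $\mathcal U$ be its outer part. For small $\varepsilon$, the model $U_0$ is a comparison pair. Yet on the sphere $|x|=2$, where $u=8$,
$$W=\frac{49}{4}>8=\bar W .$$
This contradicts Theorem A. By continuity, models with small $R>0$ fail too.

**Where the proof in [EGM] fails.** The lemma in its Appendix B claims that $f'\ge nk$ implies $\mu\ge0$. For $U_0$ below the strip, $f'=0$ and $\lambda=-3q_0/(r^3U_0'^2)<0$, so $\mu<0$. In the last display of that appendix, the integral $\int_{\bar T}^a$ carries a minus sign, whereas the preceding formula for $\bar V''$ gives a plus sign.

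## 4. Proof of Theorem 2

This section concerns only the ODE (2). Let $\theta_1=\bar\theta<\theta_2$, with profiles $v_1,v_2$. Regard $p_i=|v_i'|$, $c_i$ and $\phi_i$ as functions of the level $y$, on the levels that both profiles attain. With a dot denoting $-d/dy$,
$$(p^2)^{\displaystyle\cdot}=2f-2(n-1)cp,\qquad \dot c=-(c^2+k)/p. \tag{4}$$
The difference $D=p_2^2-p_1^2$ vanishes at $y=M$ and satisfies
$$\dot D+\frac{2(n-1)c_2}{p_1+p_2}\,D=2(n-1)(c_1-c_2)\,p_1 .$$
The coefficient of $D$ is integrable near $M$, because $c_2$ is bounded there and $|dy|/p_2=|dt|$. An integrating factor gives
$$c_2<c_1\ \text{ on }(y_0,M)\quad\Longrightarrow\quad p_2>p_1\ \text{ on }[y_0,M). \tag{5}$$
Since $c_i\to\cot\theta_i$ as $y\to M$, we always have $c_2<c_1$ and $p_2>p_1$ just below $M$.

Call $\theta_2$ *bad* if $\sigma(\theta_2)\le\sigma(\theta_1)$. Condition (S) says that no $\theta_2$ is bad. If $\theta_2$ is bad, then
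$$p_2\le p_1\ \text{ at some level in }[0,M). \tag{6}$$
This is clear if $v_2$ reaches $0$. If it does not, then $T_{\theta_2}=\infty$ and $\liminf_{t\to\infty}|v_2'|=0$, which again gives (6).

### A bad parameter produces a crossing

Let $\theta_2$ be bad. By (5) and (6) there is a highest level $y_0\in(0,M)$ where $c_1=c_2$, and there $p_2>p_1$. At that level,
$$0\le\frac{d}{dy}(c_1-c_2)=(c_1^2+k)\Big(\frac1{p_1}-\frac1{p_2}\Big),$$
so $c_1^2+k\ge0$. Equality would make $c_{\theta_1}$ and $c_{\theta_2}$ the same constant solution of $c'=-c^2-k$, which is impossible. So they are time translates of one strictly decreasing solution:
$$c_{\theta_2}(t)=c_{\theta_1}(t+d),\qquad d>0,\qquad c^2+k>0. \tag{7}$$
Hence $w(t)=v_2(t-d)$ solves the same equation as $v=v_1$, with $\phi=\phi_{\theta_1}$. It reaches each level in $(y_0,M)$ later than $v$, because $c_2<c_1$ there. Both reach $y_0$ at the same time $t_0$, and
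$$|w'(t_0)|>|v'(t_0)|. \tag{8}$$

### Proof of (i)

Suppose that some $\theta_2$ is bad.

**(a)** If $\theta_1\ge\pi/2$, then $c_{\theta_1}(0)\le0$, so $\phi$ is decreasing by (7). Multiplying (2) by $\phi^{2n-2}v'$ and integrating gives
$$\tfrac12\big(\phi^{n-1}v'\big)^2(t_0)=\int_{y_0}^M\phi\big(v^{-1}(y)\big)^{2n-2}f(y)\,dy .$$
The same identity holds for $w$, with a smaller right side. This contradicts (8).

**(b)** The Wronskian $Z=\phi^{n-1}(w'v-v'w)$ is positive at $t=d$. On $[d,t_0]$ we have $w\ge v$, so
$$Z'=\phi^{n-1}vw\Big(\frac{f(v)}v-\frac{f(w)}w\Big)\ge0 .$$
But (8) gives $Z(t_0)<0$, a contradiction.

**(c)** Here we use the quantities of [EGM], in one dimension only. Put $\alpha=2(n-1)/n$. From (4) and the definitions of $\lambda$ and $\mu$,
$$(p^2)^{\displaystyle\cdot}=\tfrac2nf+\alpha\lambda p^2,\qquad \dot\lambda=-\frac{\mu}{p^2}-(\alpha-1)\lambda^2,\qquad \Big(\log\frac p\phi\Big)^{\displaystyle\cdot}=\lambda .$$
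So $D$ and $L=\lambda_2-\lambda_1$ satisfy
$$\dot D=\alpha\lambda_1D+\alpha p_2^2L,\qquad \dot L=\frac{\mu_1}{p_1^2p_2^2}\,D-\Big(\frac{(n+2)f}{np_2^2}+(\alpha-1)(\lambda_1+\lambda_2)\Big)L. \tag{9}$$
The function $G=(\phi_1/p_1)^\alpha D$ is positive just below $M$. It tends to $0$ as $y\to M$, since each $p_i^2$ is comparable to $M-y$ and $\alpha<2$. Also, $\dot G$ has the sign of $L$.

Hence $D>0$ and $L>0$ at levels arbitrarily close to $M$. The off-diagonal coefficients in (9) are nonnegative, so both remain positive at all lower levels. This contradicts (6).

### Proof of (ii)

Suppose (S) fails. By (P1) and (P3) there is a largest bad parameter $\theta_*$.

We first show that $\theta_*$ is an outer branch that reaches $0$. For $k>0$ this is true of every profile, by (P2).

Let $k\le0$. By (a) and (7), $\cot\theta_*>\sqrt{-k}$. So $\theta_*$ and all nearby parameters are outer branches, with $c$ positive and bounded. Along them the energy $E=v'^2+2\int_0^vf$ is nonincreasing.

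Suppose $v_{\theta_*}$ stays positive. Then $\liminf_{t\to\infty}|v_{\theta_*}'|=0$. Moreover $v_{\theta_*}\to0$, since otherwise (3) would bound $|v_{\theta_*}'|$ below for $t\ge1$. Thus $E<\sigma(\bar\theta)^2$ at some finite time. For slightly larger $\theta$, the same inequality holds at that time, before $v_\theta$ vanishes. Such $\theta$ are bad, contradicting maximality.

So $\theta_*$ reaches $0$. By (P1) and maximality, $\sigma(\theta_*)=\sigma(\bar\theta)$ and $\theta_*$ satisfies (S).

Finally, write $\cot\theta_*=\cot_kR$ with $R>0$. The inner branch of (1) for this $R$ also reaches $0$, by (P2). The two branches give a solution $u$ on an annulus in the space form. On its outer part, $|\nabla u|=\sigma(\bar\theta)$ on $\Gamma$. But by (5),
$$|\nabla u|=p_{\theta_*}(u)>p_{\bar\theta}(u)$$
near the maximum set. ∎

## References

- **[ABM]** V. Agostiniani, S. Borghini, L. Mazzieri, *On the Serrin problem for ring-shaped domains*, J. Eur. Math. Soc.
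- **[AX]** B. Andrews, C. Xiong, *Gradient estimates via two-point functions for elliptic equations on manifolds*, Adv. Math. 349 (2019).
- **[BN]** H. Berestycki, L. Nirenberg, *On the method of moving planes and the sliding method*, Bol. Soc. Brasil. Mat. 22 (1991).
- **[BQ]** D. Bakry, Z. Qian, *Some new results on eigenvectors via dimension, diameter, and Ricci curvature*, Adv. Math. 155 (2000).
- **[EGM]** J. M. Espinar, F. González-Ibáñez, D. A. Marín, *Comparison methods for semilinear elliptic problems on Riemannian manifolds with a Ricci lower bound*, arXiv, March 2026.
- **[GT]** D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
- **[K]** P. Kröger, *On the spectral gap for compact manifolds*, J. Differential Geom. 36 (1992).
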